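# Enumerating the Terms of Black-Box Polynomials with Polynomial Delay

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of listing the terms of a multivariate polynomial that we can only evaluate. There may be exponentially many terms, so we measure the *delay* between consecutive outputs. Strozecki showed in 2010 that polynomial delay is achievable for multilinear polynomials, and he gave evidence that his method cannot handle degree two. Beyond the multilinear case, the known delay bounds grow with the number of terms already found.

We show that the terms of every black-box polynomial can be listed by a randomized algorithm whose delay is polynomial in the number of variables and the degree. The algorithm computes the terms stratum by stratum, paying for each stratum with the earlier ones, as in the enumeration of regular languages by Amarilli and Monet. To obtain strata of controlled size, we extend the isolation lemma from one solution to any prescribed number of solutions.

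Our algorithm uses exponential memory, and we prove unconditionally that every black-box algorithm with polynomial delay must do so, already in degree two. More generally, up to polynomial factors, the first $t$ terms can be found in time $t+t^2/M$ with memory $M$, and the exponent $2$ is optimal.

## 1 Introduction

*Sparse interpolation* [18, 3] is the task of recovering the terms of a polynomial from a procedure that evaluates it. The best algorithms take time nearly linear in the number of terms [9, 6]. This gives no useful guarantee when that number is exponential, as it often is for determinants or generating polynomials. We would then like to receive the terms one after another, with a short wait for each. This is the viewpoint of *enumeration complexity* [17], where the standard notion of tractability is *polynomial delay*.

Strozecki [15, 16] initiated the study of interpolation from this viewpoint. He achieved polynomial delay for multilinear polynomials, by a backtracking search that tests whether a partial monomial extends to a term. Such tests become intractable when variables may be repeated. For instance, given sets $A_1,\dots,A_m\subseteq\{1,\dots,n\}$, the monomial $x_1\cdots x_n$ occurs in $\prod_j(1+\prod_{i\in A_j}x_i)$ exactly when the sets contain an exact cover. Strozecki proved hardness results of this kind for low degree, and took them as a sign that his algorithm does not extend to degree two [16].

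For general polynomials, one can isolate a term with random weights [11], subtract it, and start again. Every later evaluation must then account for all the terms found so far, so $t$ terms take time quadratic in $t$. This leaves two questions. Is polynomial delay possible for all polynomials? And is there a real difference between degree one and degree two?

**Contributions.** We answer both questions positively. Throughout, $f$ has $n$ variables and degree at most $d$ in each variable, and $N=(d+1)^n$. We evaluate $f$ over a finite field $F$ that is *large*, meaning that its elements have $\Omega(\log(N/\varepsilon))$ bits, where $\varepsilon$ is the error probability. Section 6 covers integer coefficients, and circuits over any finite field.

**Result 1.** *Given a black box for $f$ over a large field $F$, a randomized algorithm enumerates the terms of $f$ with delay polynomial in $n$, $d$ and $\log|F|$. With probability at least $1-\varepsilon$, its entire output is correct.*

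The difference between degrees one and two lies in the memory. Backtracking needs only polynomial space, whereas our algorithm does not, and this cannot be avoided. In the next statement we omit factors polynomial in $n$, $d$ and $\log|F|$. The upper bound assumes that $F$ contains a suitable root of unity.

**Result 2.** *For every $M\geq1$, the terms can be listed in space $M$ so that, for all $t$, the first $t$ terms appear within time $t+t^2/M$.*

*Conversely, for every $\eta>0$ there is a $d$ such that every black-box algorithm listing all terms has time–space product at least $N^{2-\eta}$. For $d=2$, every black-box algorithm with polynomial delay needs space $1.2^n$.*

Our starting point is the amortization scheme of Amarilli and Monet [2, Section 5]. They divide a regular language into *strata* by word length, and show that consecutive strata have comparable sizes. They can then build each stratum while printing the preceding one. This scheme requires no extension test. It only requires that the strata grow slowly and can be computed in amortized linear time.

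Polynomials have no evident strata of this kind: total degree, for example, puts all terms of a homogeneous polynomial together. We create strata by giving small random weights to the variables. Our main lemma says that, with good probability, some weight threshold selects between $t$ and $2nt$ terms. The range of the weights does not depend on $t$, even when $t$ is exponential. The selected part of $f$ is therefore cheap to evaluate, and fast interpolation recovers it in time nearly linear in $t$.

For the lower bound, we show that a small exponential number of evaluations leaves most coefficients of a random polynomial jointly uniform.

**Related work.** The closest work is that of Strozecki [15, 16]. Besides the multilinear case, he treats larger classes in incremental polynomial time, where the delay may depend on the number of earlier outputs. To our knowledge, polynomial delay was open for every $d\geq2$.

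We use the interpolation method of Ben-Or and Tiwari [3] in its fast form [9]. Early termination [10] removes the need to know the number of terms in advance, but the running time still depends on that number. Separating weighted-homogeneous parts with an auxiliary variable is standard. The isolation lemma is due to Mulmuley, Vazirani and Vazirani [13]. Its version for bounded exponents, by Klivans and Spielman [11], is the case $t=1$ of our Lemma 4.2.

Regularizing an enumeration with a queue is folklore. Capelli and Strozecki [5] show that regularization can also be done with polynomial space overhead. Our lower bound is of a different nature, as it applies to the total running time. It follows the method of Borodin and Cook [4], which Abrahamson [1] applied to algebraic problems, and uses a rank argument in the style of the partial derivative method [14]. Our space-bounded algorithm combines hashing of exponents, as in [8], with recursive splitting of buckets, as in [12].

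**Paper structure.** Section 2 fixes the model and recalls fast interpolation. Section 3 proves the lower bound. Section 4 constructs the strata, and Section 5 uses them to prove Result 1. Section 6 completes Result 2 and presents variants and applications. Section 7 lists open questions.

## 2 Preliminaries

We fix $n,d\geq1$ and $0<\varepsilon\leq1/2$. An *exponent* is a vector $e\in\{0,\dots,d\}^n$, and we write $x^e=\prod_i x_i^{e_i}$. There are $N=(d+1)^n$ exponents, and $\log N\leq nd\leq N$, with logarithms in base two. For $f=\sum_e c_ex^e$, a *term* is a pair $(e,c_e)$ with $c_e\neq0$.

We use the Schwartz–Zippel lemma: a nonzero polynomial of total degree $D$ vanishes at a uniform point of $A^n$ with probability at most $D/|A|$.

**Black boxes.** A *query* gives a point $z\in F^n$ to the black box and receives $f(z)$. We call $F$ *large* if $|F|\geq(N/\varepsilon)^{c_0}$, where $c_0$ is a sufficiently large absolute constant. We write $\mathrm{poly}$ for a polynomial in $n$, $d$ and $\log|F|$.

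Randomization is necessary in this model. By linear algebra, any set of fewer than $N$ points is a set of zeros of some nonzero $f$, so a deterministic algorithm cannot even find a first term quickly.

**Enumeration algorithms.** We use a random access machine with logarithmic cost and write-only output, which can draw a uniform integer from a given range. The *delay* is the maximum time before the first output, between consecutive outputs, and between the last output and termination. The machine uses *space* $S$ if its configuration, output excluded, can always be encoded in $S$ bits.

**Sparse interpolation.** The following fact is known. We include a proof to fix the precise form that we need.

**Fact 2.1.** *Let $F$ be large. There is a procedure $\mathsf{Sparse}(g,T)$ that takes an integer $1\leq T\leq N$ and a black box for a polynomial $g$ of degree at most $d$ in each variable. It makes $O(nT)$ queries and runs in time $T\cdot\mathrm{poly}$. Except with probability $3N^3/|F|$, it returns the terms of $g$ if there are at most $T$ of them, and answers "too many" otherwise.*

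*Proof.* Fix $\omega\in F^*$ of multiplicative order greater than $d$. There is one among any $d^2+1$ nonzero elements. Draw $\alpha$ uniformly from $(F^*)^n$, and query the values
$$g(\alpha_1^j,\dots,\alpha_n^j)=\sum_e c_e(\alpha^e)^j\qquad(0\leq j<2T).$$
Suppose that $g$ has at most $T$ terms. Their values $\alpha^e$ are distinct, except with probability $T^2nd/|F|$. The sequence then has minimal polynomial $\prod_e(Y-\alpha^e)$.

We compute this polynomial with $\tilde O(T)$ field operations [7, Chapter 12]. We find its roots with an expected $\tilde O(T\log|F|)$ field operations [7, Chapter 14]. Stopping and restarting the root finder $O(\log|F|)$ times gives a worst-case time bound, with failure probability at most $1/|F|$. We obtain the coefficients $c_e$ by solving a transposed Vandermonde system, with $\tilde O(T)$ operations [9].

For each $i$, we repeat the queries with the $i$-th coordinate multiplied by $\omega$. The same system now gives $c_e\omega^{e_i}$, which determines $e_i$.

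Last, we compare the candidate with $g$ at a fresh random point. We answer "too many" if they differ or if an earlier step failed. A wrong candidate passes with probability at most $nd/|F|$, whatever the number of terms of $g$. The three error probabilities sum to at most $3N^3/|F|$. ∎

## 3 Hard exponents and time–space lower bound

In this section we prove the negative part of Result 2. Let $d$ be even. The coefficients lie in a finite field $K$, and queries are made in an extension $F$ of degree $k$.

We first identify coefficients about which few queries reveal nothing. We then argue that a machine with little memory must pay repeatedly to discover such coefficients.

**Hard exponents.** We measure an exponent by the number of ways in which it splits into two halves.

**Definition 3.1.** For an exponent $e$, let $\rho(e)$ be the number of vectors $a\in\{0,\dots,d/2\}^n$ such that $e-a\in\{0,\dots,d/2\}^n$. Equivalently,
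$$\rho(e)=\prod_{i=1}^n\bigl(1+\min(e_i,d-e_i)\bigr).$$
Let
$$\lambda_d=\frac1{d+1}\sum_{a=0}^d\frac1{1+\min(a,d-a)},\qquad \rho_0=\frac{\lambda_d^{-n}}2 .$$
We call $e$ *hard* if $\rho(e)\geq\rho_0$.

The average of $1/\rho(e)$ over all exponents is $\lambda_d^n$. By Markov's inequality, at least $N/2$ exponents are hard.

**Example 3.2.** For $d=2$ we have $\lambda_2=5/6$, and $\rho(e)=2^s$ where $s$ is the number of coordinates equal to $1$. The constant term has $\rho=1$, and one query reveals it. The monomial $x_1\cdots x_n$ has $\rho=2^n$.

Let $V$ be the $K$-vector space of polynomials in $K[x_1,\dots,x_n]$ of degree at most $d$ in each variable.

**Lemma 3.3.** *Let $z_1,\dots,z_b\in F^n$ with $kb<\rho_0$, and let $f$ be uniform in $V$. Conditioned on any possible values of $f(z_1),\dots,f(z_b)$, the coefficients of $f$ at the hard exponents are independent and uniform in $K$.*

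*Proof.* Let $V_0\subseteq V$ be the subspace of polynomials vanishing at every $z_j$. The conditional distribution is uniform on a coset of $V_0$. It therefore suffices to show that the projection of $V_0$ onto the hard coefficients is surjective.

Suppose that it is not. Then some nonzero linear form $\Lambda\colon V\to K$ vanishes on $V_0$ and satisfies $\Lambda(x^e)=0$ for all exponents $e$ that are not hard. Let $U\subseteq V$ consist of the polynomials of degree at most $d/2$ in each variable. Consider the bilinear form $(g,h)\mapsto\Lambda(gh)$ on $U$.

The polynomials $g\in U$ vanishing at every $z_j$ form a subspace of codimension at most $kb$ over $K$. For such $g$ and any $h\in U$, we have $gh\in V_0$. Thus the bilinear form has rank at most $kb$.

Now let $e$ be the lexicographically largest exponent with $\Lambda(x^e)\neq0$. It is hard. Let $a$ and $a'$ range over the $\rho(e)$ vectors of Definition 3.1, and take the submatrix with rows $x^a$ and columns $x^{e-a'}$. Its entries are $\Lambda(x^{e+a-a'})$. They are nonzero when $a=a'$, and zero when $a$ is lexicographically larger than $a'$. This submatrix is triangular and invertible, so the rank is at least $\rho(e)\geq\rho_0>kb$, a contradiction. ∎

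**Lower bound.** We now charge the algorithm only for its queries and its space.

**Theorem 3.4.** *Assume $k\leq\rho_0/2$. Suppose that a randomized algorithm makes at most $Q$ queries, uses space $S$, and for every $f\in V$ outputs exactly the terms of $f$ with probability at least $2/3$. Then*
$$Q\,(S+\log N)=\Omega\!\left(N\lambda_d^{-n}/k\right).$$

*Proof.* We have $\lambda_d^{-n}\leq N$, so we may assume that $Q\leq N^2$ and that $N$ is sufficiently large.

For some fixed choice of its randomness, the algorithm is correct on at least $\frac23|K|^N$ polynomials. Its output is determined by the answers to its queries, and there are at most $|K|^{kQ}$ answer sequences. Hence $kQ\geq N$.

Set $b=\lceil\rho_0/k\rceil-1$. Then $kb<\rho_0$ and $\rho_0/(2k)\leq b\leq Q$. Cut the computation just before queries number $b+1$, $2b+1$, and so on. This gives at most $L=\lceil Q/b\rceil\leq2Q/b$ *phases*. We may give each phase its own independent supply of randomness. Let $f$ be uniform in $V$, and set
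$$m=S+\lceil\log L\rceil+3.$$

Fix all the randomness. Also fix a phase and a starting configuration, independently of $f$, and run that phase from that configuration. Call the run *lucky* if it outputs $m$ distinct hard exponents and the first $m$ of them come with their correct coefficients.

The answers received in this run determine its queries and its outputs. Conditioning on these answers is the same as conditioning on the values of $f$ at a fixed set of at most $b$ points. By Lemma 3.3, the run is lucky with probability at most $|K|^{-m}\leq2^{-m}$. A union bound over the $L$ phases and the $2^S$ configurations shows that, with probability at least $7/8$, no run is lucky.

There are at least $N/2$ hard exponents, and their coefficients are independently nonzero with probability at least $1/2$. By Chebyshev's inequality, $f$ has at least $N/8$ terms with hard exponents, with probability at least $7/8$.

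Since $1/3+1/8+1/8<1$, there is a correct execution in which both events hold. It outputs at least $N/8$ hard exponents, and fewer than $m$ in each phase. Hence $Lm\geq N/8$, which gives
$$Qm\geq Nb/16\geq N\rho_0/(32k).$$
We conclude because $m=O(S+\log N)$. ∎

Let $k$ be polynomial in $n$. For $d=2$, polynomial delay implies $Q\leq Nn^{O(1)}$, and therefore $S\geq1.2^n/n^{O(1)}$. For general even $d$, we have $\lambda_d\leq2(1+\ln(d+1))/(d+1)$. Thus $\lambda_d^{-n}\geq N^{1-\eta}$ once $d$ is large enough in terms of $\eta$.

This proves the negative part of Result 2. Taking $K=\mathbb F_2$ shows that it holds even when only the exponents must be printed, since all nonzero coefficients are then equal to $1$.

## 4 Truncations of prescribed size

We now turn to algorithms, and assume from here on that $F$ is large. The goal of this section is to extract about $t$ terms of $f$ in time $t\cdot\mathrm{poly}$, however many terms $f$ has.

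**Truncations.** Set $W=2nd$ and $\Theta=ndW$. For a weight vector $w\in\{1,\dots,W\}^n$, the *weight* $w\cdot e$ of an exponent lies between $0$ and $\Theta$. The *truncation* of $f$ at threshold $\theta$ is
$$f_{w,\theta}=\sum_{w\cdot e\leq\theta}c_ex^e.$$
In particular, $f_{w,-1}=0$ and $f_{w,\Theta}=f$.

**Claim 4.1.** *A query to $f_{w,\theta}$ can be answered in time $\mathrm{poly}$ with $\Theta+1$ queries to $f$.*

*Proof.* For $z\in F^n$, the polynomial
$$f(z_1y^{w_1},\dots,z_ny^{w_n})=\sum_e c_ez^e\,y^{w\cdot e}$$
has degree at most $\Theta<|F|$ in $y$. We interpolate it from $\Theta+1$ values, and add up its coefficients of degree at most $\theta$. ∎

This is why the weights must be small. The weights $w_i=(d+1)^i$ would separate all exponents, but they would make each query exponentially expensive. With small weights, on the other hand, exponentially many terms may have the same weight.

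**Isolating many terms.** We show that, with good probability, a large group of terms of equal weight is preceded by a comparable number of lighter terms.

**Lemma 4.2.** *Let $E$ be a set of exponents and let $1\leq t\leq|E|$. Draw $w_1,\dots,w_n$ independently, each uniformly from some set of $W$ integers. Let $\tau$ be the $t$-th smallest value of $w\cdot e$ over $e\in E$, counted with multiplicity, and let $B=\{e\in E\mid w\cdot e\leq\tau\}$. With probability at least $1-nd/W$,*
$$t\leq|B|\leq1+2n(t-1).$$

*Proof.* The lower bound always holds. For $A\subseteq E$, write $\tau(A)$ for the $t$-th smallest weight in $A$, with $\tau(A)=\infty$ if $|A|<t$. For $1\leq i\leq n$ and $0\leq a<d$, let
$$E^-_{i,a}=\{e\in E\mid e_i\leq a\},\qquad E^+_{i,a}=\{e\in E\mid e_i>a\}.$$
Call the pair $(i,a)$ *tied* if $\tau(E^-_{i,a})=\tau(E^+_{i,a})<\infty$.

We first bound the probability of a tie. Assume that both sets have at least $t$ elements, and fix all weights except $w_i$. Increase $w_i$ by $\delta>0$. Every weight in $E^-_{i,a}$ increases by at most $a\delta$, and every weight in $E^+_{i,a}$ increases by at least $(a+1)\delta$. The same bounds hold for the $t$-th smallest weights. Therefore $\tau(E^+_{i,a})-\tau(E^-_{i,a})$ is strictly increasing in $w_i$, and it vanishes for at most one value of $w_i$. By a union bound, no pair is tied with probability at least $1-nd/W$.

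Assume that no pair is tied. Every $A\subseteq E$ satisfies $\tau(A)\geq\tau$, with equality if $|A\cap B|\geq t$. Consequently, for each pair $(i,a)$, at least one of $B\cap E^-_{i,a}$ and $B\cap E^+_{i,a}$ has fewer than $t$ elements.

For each $i$, let $a_i$ be the least value such that at least $t$ elements of $B$ satisfy $e_i\leq a_i$. By minimality, at most $t-1$ elements of $B$ have $e_i<a_i$. At most $t-1$ have $e_i>a_i$: this follows from the previous paragraph if $a_i<d$, and is trivial if $a_i=d$.

Every element of $B$ other than $(a_1,\dots,a_n)$ falls in one of these $2n$ groups. Hence $|B|\leq1+2n(t-1)$. ∎

**Finding a truncation.** We can locate the right threshold without knowing the terms in advance. To keep the sources of error separate, we call an execution *ideal* if each call to $\mathsf{Sparse}$ is replaced by its correct answer. Section 5 accounts for the errors of $\mathsf{Sparse}$.

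**Definition 4.3.** A pair $(w,\theta)$ is *$t$-good* if $f_{w,\theta}$ has at most $2nt$ terms, and either $f_{w,\theta}$ has at least $t$ terms or $\theta=\Theta$.

**Proposition 4.4.** *There is a procedure that, given $t\geq1$, runs in time $t\cdot\mathrm{poly}$ and calls $\mathsf{Sparse}$ $O(\log\Theta)$ times. In an ideal execution, it either reports failure or returns a $t$-good pair together with the terms of its truncation. It reports failure with probability at most $1/2$.*

*Proof.* Let $T=\min(2nt,N)$, and draw $w$ uniformly from $\{1,\dots,W\}^n$. The number of terms of $f_{w,\theta}$ is nondecreasing in $\theta$. By binary search, we find the largest $\theta\in\{-1,\dots,\Theta\}$ for which this number is at most $T$. Each test calls $\mathsf{Sparse}(f_{w,\theta},T)$, with its queries answered by Claim 4.1. We thereby also obtain the terms of the final truncation. We return it if $(w,\theta)$ is $t$-good, and report failure otherwise.

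If $f$ has at most $T$ terms, we find $\theta=\Theta$ and succeed. Otherwise $T=2nt$, and we apply Lemma 4.2 to the exponents of the terms of $f$. With probability at least $1-nd/W=1/2$, the truncation at $\tau$ has between $t$ and $T$ terms. In that case $\theta\geq\tau$, so $(w,\theta)$ is $t$-good. ∎

## 5 Polynomial-delay enumeration

We now combine truncations of increasing size to prove Result 1, which we restate with a bound on the queries.

**Theorem 5.1.** *Over a large field, there is an algorithm with delay $\mathrm{poly}$ that, with probability at least $1-\varepsilon$, outputs every term of $f$ exactly once and nothing else.*

*It finds the first $t$ terms with $O(t\,n^4d^2\log^2(nd/\varepsilon))$ queries.*

Following [2], we interleave two processes. A *producer* computes the strata and places them in a queue, and a *consumer* prints from the queue at a fixed pace.

**Preparing the strata.** Let $J=\lceil\log N\rceil+1$ and $R=\lceil\log(4J/\varepsilon)\rceil$. For $j=0,1,\dots,J-1$, the producer performs the following *stage*.

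1. Run Proposition 4.4 with $t=2^j$ until it succeeds, and abort after $R$ failures. Let $(w^{(j)},\theta_j)$ be the resulting pair.
2. Append to the queue every term $(e,c_e)$ of $f_{w^{(j)},\theta_j}$ such that $w^{(i)}\cdot e>\theta_i$ for all $i<j$. These terms form the *$j$-th stratum*.
3. Stop if $\theta_j=\Theta$.

The truncations need not be nested, so a single stratum may be small. The amortization only needs a bound on the union of the first strata.

**Lemma 5.2.** *With probability at least $1-\varepsilon/2$, all of the following hold.*

1. *The strata partition the terms of $f$.*
2. *If stage $j$ is not the last, then strata $0,\dots,j$ contain at least $2^j$ terms in total.*
3. *If $f$ has at most $2^j$ terms, then the producer stops by stage $j$.*

*Proof.* An ideal execution aborts with probability at most $J2^{-R}\leq\varepsilon/4$. There are $O(JR\log\Theta)\leq(N/\varepsilon)^{O(1)}$ calls to $\mathsf{Sparse}$, and each errs with probability at most $3N^3/|F|$. For $c_0$ sufficiently large, the actual execution thus differs from the ideal one with probability at most $\varepsilon/4$.

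Assume that neither event occurs. By step 2, the strata are disjoint, and the union of strata $0,\dots,j$ is the union of the first $j+1$ truncations. Item 2 then follows from Definition 4.3.

If $f$ has at most $2^j$ terms and stage $j$ is reached, its binary search returns $\Theta$. This gives item 3. In particular, the producer stops by stage $J-1$. Its last truncation is $f$ itself, which gives item 1. ∎

**Printing the strata.** It remains to check that the queue is never empty when the consumer needs a term.

*Proof of Theorem 5.1.* Stage $j$ takes at most $C2^j$ steps, where $C=\mathrm{poly}$ can be computed in advance. Hence it ends within $C2^{j+1}$ steps of the start of the producer.

After every $4C$ producer steps, the consumer removes one term from the queue and prints it. When the producer stops, the consumer prints the rest of the queue. The algorithm halts if the producer aborts, or if the queue is empty when a term is due. Its delay is therefore $\mathrm{poly}$ in every execution.

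Assume the conclusions of Lemma 5.2. Suppose that the producer is still running when the $i$-th output is due, after $4Ci$ producer steps. Let $j=\lceil\log i\rceil$. Since $C2^{j+1}<4Ci$, stage $j$ has ended, and it was not the last stage. So at least $2^j\geq i$ terms have entered the queue, while only $i-1$ have left it. The queue is thus nonempty. It follows that all strata are printed, and they partition the terms of $f$.

Finally, stage $j$ makes
$$R\cdot O(\log\Theta)\cdot O(n^22^j)\cdot(\Theta+1)=O\bigl(2^jn^4d^2\log^2(nd/\varepsilon)\bigr)$$
queries. Summing over $j\leq\lceil\log t\rceil$ gives the bound on the queries needed to find $t$ terms. ∎

## 6 Extensions

**Bounded memory.** We now prove the positive part of Result 2. Assume that we are given an element $\zeta\in F^*$ of prime order $p$, with $d<p\leq4d$. This can be arranged by a small field extension. Indeed, Bertrand's postulate gives two primes in this range, one of which differs from the characteristic, and an extension of degree $p-1$ then contains such a $\zeta$.

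**Theorem 6.1.** *Under this assumption, for every integer $M\geq1$ there is an algorithm using space $M\cdot\mathrm{poly}$ with the following guarantee. With probability at least $1-\varepsilon$, it lists exactly the terms of $f$, and for every $t\geq1$, within time $(t+t^2/M)\cdot\mathrm{poly}$, it has output $t$ terms or has finished.*

*Proof.* We first replace $\mathsf{Sparse}(g,T)$ by a procedure that visits the terms of $g$ without storing them all. Let $M'=\min(M,T)$. Draw a uniform invertible $n\times n$ matrix $H$ over $\mathbb F_p$, and let $H_s$ consist of its first $s$ rows. For $0\leq s\leq n$ and $u\in\mathbb F_p^s$, the *bucket* $g_u$ is the sum of the terms of $g$ whose exponent satisfies $H_se=u$. By orthogonality of characters,
$$g_u(z)=p^{-s}\sum_{v\in\mathbb F_p^s}\zeta^{-v\cdot u}\,
g\bigl(\zeta^{(v^\top H_s)_1}z_1,\dots,\zeta^{(v^\top H_s)_n}z_n\bigr).$$
A query to $g_u$ thus takes $p^s$ queries to $g$ and polynomial space.

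We explore the buckets depth first, starting with $s=0$. At each bucket we call $\mathsf{Sparse}(g_u,M')$. If it answers "too many" and $s<n$, we explore the $p$ one-symbol extensions of $u$. Since $p>d$ and $H$ is invertible, a bucket of depth $n$ has at most one term. An ideal exploration therefore visits every term exactly once.

Give each explored bucket of depth $s$ a *charge* of $p^s$. The running time is at most $M'\cdot\mathrm{poly}$ times the total charge.

Suppose that $g$ has at most $T$ terms. For distinct exponents $e$ and $e'$, the vector $H(e-e')$ is uniform among the nonzero vectors. So the two exponents share a bucket of depth $s$ with probability at most $p^{-s}$. A bucket with more than $M'$ terms contains more than $M'^2$ ordered pairs of distinct exponents. Hence the expected number of such buckets at depth $s$ is at most $T^2p^{-s}/M'^2$. Each has $p$ children of charge $p^{s+1}$, so the expected total charge is at most
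$$\Gamma=1+np^2T^2/M'^2 .$$

We abandon an exploration before its charge exceeds $2\Gamma$, or as soon as it has seen more than $T$ terms. An exploration then takes time $(T+T^2/M)\cdot\mathrm{poly}$ and space $M\cdot\mathrm{poly}$. In an ideal execution, it never completes if $g$ has more than $T$ terms. Otherwise it completes with probability at least $1/2$, by Markov's inequality.

Trying $c\log(N/\varepsilon)$ independent matrices therefore tests whether $g$ has at most $T$ terms, with error probability at most $(N/\varepsilon)^{-c}$. A positive answer also provides the number of terms, and a matrix for which the exploration completes.

We run the producer of Section 5 with this test in its binary searches. Once stage $j$ has found its pair, we repeat the completed exploration of its truncation with the same matrix. We print immediately each term that passes the filter of step 2. This filter only requires the earlier pairs $(w^{(i)},\theta_i)$, which fit in polynomial space.

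There are $(N/\varepsilon)^{O(1)}$ tests, so we can choose the constant $c$ to make their total error at most $\varepsilon/4$. There are still $(N/\varepsilon)^{O(1)}$ calls to $\mathsf{Sparse}$. The proof of Lemma 5.2 therefore applies, with total error at most $3\varepsilon/4$.

Stage $j$ takes time $(2^j+4^j/M)\cdot\mathrm{poly}$. Summing over $j\leq\lceil\log t\rceil$ gives the claimed bound. ∎

**Ranked enumeration.** We can also produce the terms in order of a linear objective, such as the total degree.

**Proposition 6.2.** *Let $U\geq1$, let $r\in\{0,\dots,U\}^n$, and assume $|F|\geq(NU/\varepsilon)^{c_0}$. With error probability at most $\varepsilon$, the terms of $f$ can be enumerated by nondecreasing value of $r\cdot e$, with delay polynomial in $n$, $d$, $U$ and $\log|F|$.*

*Proof.* Replace each random vector $w$ by $(\Theta+1)r+w$, and replace the largest threshold by $nd((\Theta+1)U+W)$. Lemma 4.2 still applies, and the costs increase only polynomially.

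Since $0\leq w\cdot e\leq\Theta$, an exponent with a smaller value of $r\cdot e$ now has smaller weight. Hence a truncation that contains a term also contains every term of smaller objective value. It therefore suffices to sort each stratum before appending it to the queue. ∎

**Integers and circuits.** Suppose that $f$ has integer coefficients of absolute value at most $2^\beta$, and that we can evaluate it at integer points. In randomized polynomial time, we choose a prime $P$ of polynomial bit length that exceeds both $2^{\beta+1}$ and $(N/\varepsilon)^{c_0}$. Reducing the answers modulo $P$ gives a black box over a large field, and the residues determine the coefficients. Theorem 5.1 then gives delay polynomial in $n$, $d$, $\beta$ and $\log(1/\varepsilon)$.

Likewise, a division-free arithmetic circuit over any finite field can be evaluated over a large extension. Its polynomial can thus be expanded with delay polynomial in the circuit size, the degree bound and $\log(1/\varepsilon)$, regardless of cancellations in the circuit.

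**Combinatorial applications.** Without the restriction to multilinear polynomials, we can list the distinct *statistics* of combinatorial objects, even when many objects have the same statistics.

**Corollary 6.3.** *The following sets can be enumerated with randomized polynomial delay.*

1. *The distinct sums of edge labels over the perfect matchings of a multigraph, where the labels lie in $\{0,\dots,U\}^n$, the dimension $n$ is part of the input, and $U$ is written in unary.*
2. *The distinct letter-count vectors of the words of length $\ell$ generated by a context-free grammar in Chomsky normal form, where the alphabet is part of the input and $\ell$ is written in unary.*

*Proof.* For item 1, let the graph have $2h$ vertices and set $d=h\max(U,1)$. Replace each edge with label $a$ by $yx^a$, where $y$ is a new variable for that edge. Form the skew-symmetric adjacency matrix, adding the entries of parallel edges.

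In its Pfaffian, the coefficient of $x^e$ is a polynomial of degree at most $h$ in the edge variables. Distinct matchings contribute distinct monomials, so this coefficient is nonzero exactly when some perfect matching has label sum $e$. Substitute random elements of a large field for the edge variables. All these nonzero coefficients remain nonzero, except with probability $Nh/|F|$. Pfaffians can be evaluated in polynomial time, so Theorem 5.1 applies.

For item 2, sum $x^e$ over all derivation trees of words of length $\ell$, where $e$ is the letter-count vector of the word. Dynamic programming over nonterminals and lengths evaluates this polynomial. Its coefficients are nonnegative integers of polynomial bit length, so the integer version of Theorem 5.1 applies. ∎

In item 1, even deciding whether a given vector occurs is NP-hard. Indeed, given an instance of three-dimensional matching, we encode each triple $(u,v,i)$ as an edge $uv$ labelled by the $i$-th unit vector, and ask for the all-ones vector.

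## 7 Conclusion and future work

We have shown that black-box interpolation admits randomized polynomial delay in every degree, although it can be NP-hard to decide whether a given monomial occurs. The proof carries the stratum-by-stratum amortization of [2] over to polynomials, with random weights providing the control on growth that regularity provides for languages. Degree two remains a real threshold: it is where polynomial delay begins to require exponential memory.

Several questions remain. Our lower bound concerns black boxes, and we do not know whether polynomial delay and polynomial space can be achieved together when the circuit itself is available. The time–space bounds match in the exponent only as $d$ grows, so the exact trade-off for $d=2$ is open. We have also made no attempt to minimize the polynomial in the delay. Finally, Lemma 4.2 concerns arbitrary sets of vectors, and it may help with other problems whose solutions below a weight threshold can be listed in output-linear time.
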